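\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.2in]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\cx}{\preceq_{\mathrm{cx}}}
\newcommand{\icx}{\preceq_{\mathrm{icx}}}
\newcommand{\icv}{\preceq_{\mathrm{icv}}}
\newcommand{\hP}{\widehat P}
\newcommand{\1}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
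\newtheorem{assumption}[theorem]{Assumption}

\begin{document}
\title{When Is the Best Garbling No Garbling?\\ Persuasion without a Clock Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sender watches a Brownian signal about a binary state, garbles it, and chooses when to stop, paying a cost of delay. Urgun and Whitmeyer show that, if the cost is convex, full transparency is optimal among \textit{clock-dominated} policies. We drop the restriction on policies and obtain an exact answer: \textit{full transparency is optimal among all policies, for every terminal payoff, if and only if the cost is concave}. For convex costs, we derive their conclusion from a strictly weaker hypothesis. Some hypothesis is needed for every target distribution of posteriors except that of a fixed sample. None is needed for the threshold objective when the curvature of the cost lies below an explicit bound.
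\end{abstract}

\section{Introduction}\label{sec:intro}

A firm that runs a clinical trial makes two choices: how long to keep testing, and how much of the data to show the regulator. A prosecutor building a case faces the same two. If the second choice adds nothing to the first, then a rule that forces all data into the open costs the sender nothing, and her design problem is an ordinary stopping problem. This paper asks when that is so.

In \citet{KG}, information is free and arrives at once. \citet{UW}, henceforth UW, let the sender learn from a Brownian signal and charge her a convex cost of delay. Their main theorem (Theorem~4.2) replaces any \textit{clock-dominated} policy by a transparent stopping rule with the same distribution of terminal posteriors and a weakly lower expected cost. Clock domination asks that the receiver's belief be a delayed copy of a fully informed belief. It excludes some familiar policies, such as testing until a fixed date and reporting ``pass'' or ``fail.'' UW's Example~4.3 shows that a policy of this kind beats transparency under a particular deadline-like cost. They leave open which costs make transparency optimal among all policies.

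We identify these costs exactly. Every policy can be replaced by a transparent rule that has the same terminal distribution and is weakly cheaper under every increasing concave cost (Theorem~\ref{thm:timing}(i)). Conversely, if an increasing cost is not concave, then garbling is strictly profitable for some terminal payoff, whatever the prior and the signal-to-noise ratio (Theorem~\ref{thm:iff}). The reason is that pooling lets the sender cut late sampling short and make up for it with extra early sampling. This trade is attractive only if the marginal cost of time rises somewhere.

The same method strengthens UW's theorem for convex costs. It is enough that the sender's interim evidence never be more informative than her final report, a property we call \textit{report domination} (Theorem~\ref{thm:timing}(ii)). Every clock-dominated policy has this property, and so do some policies that pool evidence in ways no clock-dominated policy can imitate. Restricting the target distribution cannot substitute for such a hypothesis: UW's conclusion holds for all policies only when the target comes from a sample of fixed length (Proposition~\ref{prop:laws}). Restricting the payoff can. In UW's leading application, where the sender wants the posterior to reach a threshold \(\bar P\), transparency is optimal among all policies for every convex cost with \(c''\leq\kappa\bar P c'(0)^{3/2}\), where \(\kappa\) is the signal-to-noise ratio (Theorem~\ref{thm:threshold}).

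\S\ref{sec:model} sets up the model and \S\ref{sec:tools} the comparison on which the proofs rest. \S\ref{sec:main} states the main results, and \S\ref{sec:threshold} treats the threshold objective. Proofs are in the appendix.

\subsection{Related Work}

The closest paper is UW, whose model we adopt. Their Proposition~3.2, which builds on \citet{MS}, compares expected durations across all policies and thus covers linear costs. Persuasion by stopping or slowing a public stream of evidence is studied by \citet{BC}, \citet{HO}, and \citet{ES}. \citet{ABSS} find that transparency is optimal for an impatient sender in a discrete-time adoption problem, and \citet{CZ} relate attitudes toward time risk to the choice of a learning process.

We use two classical solutions of the Skorokhod embedding problem. The barrier of \citet{Root} minimizes increasing convex costs \citep{Rost76}. The filling scheme of \citet{Rost71} minimizes increasing concave costs \citep{Chacon,CW,CP}. Those results compare stopping times at which \textit{the process itself} has the target law. Under garbling, only a conditional expectation of the stopped process has that law, so they do not apply. Our comparison lemma fills this gap. Its proof adapts the standard \(L^1\)-contraction argument for nonlinear diffusion equations.

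\section{Model}\label{sec:model}

The state \(\mu\in\{\mu_\ell,\mu_h\}\) is high with probability \(p_0\in(0,1)\). The sender observes \(X_t=\mu t+\sigma B_t\), where \(B\) is a Brownian motion independent of \(\mu\). Put \(\kappa\coloneqq(\mu_h-\mu_\ell)/\sigma>0\). Her information is a complete, right-continuous (``usual'') filtration \(\F=(\calF_t)\) to which \(X\) is adapted. UW's Assumption~2.1, restated next, is in force throughout. We write \(\Pp^\ell,\Pp^h\) for the laws given the state.

\begin{assumption}\label{ass}
The process \(B^\ell_t\coloneqq(X_t-\mu_\ell t)/\sigma\) is an \(\F\)-Brownian motion under \(\Pp^\ell\), and on \(\calF_t\) the density of \(\Pp^h\) with respect to \(\Pp^\ell\) is \(\exp(\kappa B_t^\ell-\kappa^2t/2)\).
\end{assumption}

The sender's posterior \(P_t\coloneqq\Pp(\mu=\mu_h\mid\calF_t)\) then satisfies
\begin{equation}\label{eq:sde}
\dd P_t=\eta(P_t)\dd W_t,\qquad P_0=p_0,\qquad \eta(p)\coloneqq\kappa p(1-p),
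\end{equation}
for an \(\F\)-Brownian motion \(W\). Given the state, its log odds are a Brownian motion with drift. Hence \(P_t\) has a positive density on \((0,1)\) for \(t>0\), and \(P_\infty=\1_{\{\mu=\mu_h\}}\). Any solution of \eqref{eq:sde} in a usual filtration is a \textit{full-speed posterior}. We write \(\E^x\) when the diffusion starts from \(x\).

A \textit{public policy} is a usual subfiltration \(\G=(\calG_t)\) of \(\F\) together with an integrable \(\G\)-stopping time \(\tau\). The receiver's posterior is \(\hP_t\coloneqq\Pp(\mu=\mu_h\mid\calG_t)\), and \(\Law(\hP_\tau)\) is the policy's \textit{terminal law}. Since \(\hP_\tau=\E[P_\tau\mid\calG_\tau]\),
\begin{equation}\label{eq:bayes}
\E[P_\tau\mid\tau,\hP_\tau]=\hP_\tau.
\end{equation}
For example, the sender may stay silent until an \(\F\)-stopping time \(\tau\) and then send an \(\calF_\tau\)-measurable message \(M\). In that case \(\hP_\tau=\E[P_\tau\mid\tau,M]\).

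A \textit{delay cost} is a continuous nondecreasing function \(c\colon[0,\infty)\to[0,\infty)\) with \(c(0)=0\); we do not assume convexity. A \textit{terminal payoff} is a bounded measurable function \(F\) on \((0,1)\). With \(\F^P\) the usual filtration of \(P\), set
\[
V^{\mathrm{all}}_{F,c}\coloneqq\sup_{(\G,\tau)}\E[F(\hP_\tau)-c(\tau)],
\qquad
V^0_{F,c}\coloneqq\sup_{\rho}\E[F(P_\rho)-c(\rho)].
\]
The first supremum is over all public policies and the second over integrable \(\F^P\)-stopping times. Clearly \(V^{\mathrm{all}}_{F,c}\geq V^0_{F,c}\).

We suppose that \(\calF_0\) carries a uniform seed \(\xi\) independent of \((\mu,X)\); adding one preserves Assumption~\ref{ass}. A \textit{transparent rule} is a stopping time \(\rho\) of the filtration generated by \(P\) and \(\xi\). It \textit{embeds} \(\nu\) if \(\Law(P_\rho)=\nu\). Conditioning on \(\xi\) shows that no integrable transparent rule earns more than \(V^0_{F,c}\).

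\section{Evidence Records and Transparent Persuasion}\label{sec:tools}

\subsection{Timing Risk}

For nonnegative random variables, \(S\icv S'\) means that \(\E[S\wedge T]\leq\E[S'\wedge T]\) for all \(T\geq0\), and \(S\icx S'\) means that \(\E(S-T)^+\leq\E(S'-T)^+\) for all \(T\geq0\). Equivalently, \(\E[c(S)]\leq\E[c(S')]\) for all concave, respectively all convex, delay costs. The convex order \(\cx\) is \(\icx\) together with equality of means.

Each order has its own transparent rule. Rost's rule continues inside an interval that widens over time.

\begin{lemma}[Rost's rule]\label{lem:rost}
Let \(\nu\) be a law on \((0,1)\) with mean \(p_0\). There are a finite transparent rule \(\rho^\nu\) that embeds \(\nu\), a nonincreasing function \(\underline p\leq p_0\), and a nondecreasing function \(\overline p\geq p_0\) such that, for each \(t\), almost surely,
\begin{equation}\label{eq:rost}
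P_{t\wedge\rho^\nu}\in[\underline p(t),\overline p(t)],
\qquad\text{and}\qquad
P_{\rho^\nu}\notin(\underline p(t),\overline p(t))\ \text{ on }\{\rho^\nu>t\}.
\end{equation}
\end{lemma}

Root's rule continues inside a set that shrinks over time. A \textit{barrier} is a closed set \(\mathcal B\subseteq[0,\infty)\times(0,1)\) that contains \((s,p)\) whenever it contains \((t,p)\) and \(s\geq t\). If an integrable transparent rule embeds \(\nu\), then there is a barrier \(\mathcal B\) for which
\[
R^\nu\coloneqq\inf\{t\geq0\colon(t,P_t)\in\mathcal B\}
\]
is integrable and embeds \(\nu\). See \citet[Theorem~2.8]{COT} and, for this diffusion, UW's Proposition~3.5. We use only the existence of the two rules, and not their known optimality properties.

\subsection{Interim Beliefs}

\begin{definition}
An \textit{evidence record} for a public policy is a full-speed posterior \(Q\), possibly on an enlarged probability space, and a stopping time \(U\) of its filtration such that
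\[
U\leq\tau\qquad\text{and}\qquad\E[Q_U\mid\tau,\hP_\tau]=\hP_\tau.
\]
The associated \textit{interim belief} is \(Y_t\coloneqq Q_{t\wedge U}\1_{\{t<\tau\}}+\hP_\tau\1_{\{\tau\leq t\}}\).
\end{definition}

A record is a body of evidence of which the final report is a garbling. By \eqref{eq:bayes}, every policy has the record \((P,\tau)\). The interim belief follows the evidence while the receiver waits and equals the reported belief afterward. It has mean \(p_0\) but need not be a martingale, because pooling discards information.

\begin{lemma}[Comparison]\label{lem:comp}
Fix a public policy, a record \((Q,U)\), and a transparent rule \(\rho\). Define
\[
d(t,x)\coloneqq\E|Y_t-x|-\E|P_{t\wedge\rho}-x|,
\qquad
D_t^\pm\coloneqq\{x\in(0,1)\colon\pm d(t,x)>0\}.
\]
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item For every \(t\), \(\Pp(Y_t\in D_t^+)\leq\Pp(P_{t\wedge\rho}\in D_t^+)\) and \(\Pp(Y_t\in D_t^-)\geq\Pp(P_{t\wedge\rho}\in D_t^-)\).
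\item Let \(D_t=D_t^+\) for all \(t\), or let \(D_t=(0,1)\setminus D_t^-\) for all \(t\). For every \(T\geq0\),
\[
\int_0^1\frac{d(T,x)^+}{\eta(x)^2}\dd x\leq\int_0^T\big[\Pp(U>t,\,Q_t\in D_t)-\Pp(\rho>t,\,P_t\in D_t)\big]\dd t.
\]
\end{enumerate}
\end{lemma}

The number \(d(t,x)\) is the policy's informational lead over \(\rho\), as judged by a decision maker with cutoff \(x\). Part (b) says that a lead must be paid for with sampling time spent at the beliefs where it is held.

\section{Main Result}\label{sec:main}

\subsection{Report Domination}

\begin{definition}
A public policy is \textit{report-dominated} if it has a record for which \(Y_t\cx\hP_\tau\) for every \(t\geq0\).
\end{definition}

In words, given that the receiver is still waiting at date \(t\), the report she will eventually get is at least as informative, in Blackwell's sense, as the evidence recorded so far.

UW call a policy \textit{clock-dominated} if \(\hP_t=Q_{C_t}\) for a full-speed posterior \(Q\) in a usual filtration \((\mathcal J_u)\) and an increasing, right-continuous, \(\G\)-adapted family of \((\mathcal J_u)\)-stopping times with \(C_t\leq t\) and \(\calG_t\subseteq\mathcal J_{C_t}\). As they observe, \(C_\tau\) is then a stopping time for \(Q\) and \(Q_{C_\tau}=\hP_\tau\). So \((Q,C_\tau)\) is a record with \(Y_t=Q_{t\wedge C_\tau}\), and optional sampling shows that the policy is report-dominated. The converse fails.

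\begin{example}\label{ex}
Let \(p_0=1/2\) and choose \(\kappa\) so that \(\Pp^h(P_1\geq1/2)=2/3\). Let \(\zeta\) be the exit time of \(P\) from \((\varepsilon,1-\varepsilon)\). On \(A\coloneqq\{\zeta>1,\,P_1\geq1/2\}\), the sender stops at date one and says only ``pass.'' Otherwise she stops at \(\zeta\) and reveals \(P_\zeta\). For small \(\varepsilon>0\), this policy is report-dominated, and no clock-dominated policy has the same joint law of \((\tau,\hP_\tau)\).
\end{example}

\subsection{When the Best Garbling Is No Garbling}

\begin{theorem}\label{thm:timing}
Let \((\G,\tau)\) be any public policy, with terminal law \(\nu\).
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Rost's rule satisfies \(\rho^\nu\icv\tau\). In particular it is integrable, so \(R^\nu\) exists.
\item If the policy is report-dominated with record \((Q,U)\), then \(R^\nu\icx U\), and hence \(R^\nu\icx\tau\).
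\end{enumerate}
\end{theorem}

Part (ii) contains UW's Theorem~4.2. For a clock-dominated policy take \(U=C_\tau\). Both \(R^\nu\) and \(C_\tau\) embed \(\nu\), so they have the same mean by \eqref{eq:tail} below, and \(R^\nu\cx C_\tau\leq\tau\). Part (i) assumes nothing about the policy, and the class of costs it covers cannot be enlarged.

\begin{theorem}\label{thm:iff}
Fix any \(p_0\in(0,1)\), any \(\kappa>0\), and a delay cost \(c\). Then \(V^{\mathrm{all}}_{F,c}=V^0_{F,c}\) for every terminal payoff \(F\) if and only if \(c\) is concave.
\end{theorem}

\paragraph{Proof sketch.} Wherever Rost's rule leads the policy, it has already delivered all the mass that \(\nu\) requires. By Lemma~\ref{lem:comp}(a), it therefore has fewer paths still sampling there. By Lemma~\ref{lem:comp}(b), it has also spent less time at the remaining beliefs. This gives Theorem~\ref{thm:timing}(i). For (ii), report domination prevents the policy from leading on Root's barrier. Off the barrier, Root's rule has stopped no paths, so a lead cannot arise there either.

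For the converse in Theorem~\ref{thm:iff}, suppose the marginal cost is higher at some date \(t_2\) than at an earlier date \(t_1\). We place a consolation prize at a belief \(m\) between two better prizes, and size it so that the sender passes it up at \(t_1\) but wants it at \(t_2\). At \(t_2\), paths then survive on both sides of \(m\). A transparent sender must wait for them to return. A sender who garbles pools them into \(m\) at once.

\subsection{Why Convex Costs Need a Restriction}

By Theorem~\ref{thm:iff}, linear costs are the only convex costs for which UW's value identity extends to all policies and payoffs. One might instead fix the terminal law and ask for their timing comparison against all policies. This succeeds only in the trivial case.

\begin{proposition}\label{prop:laws}
Let \(\nu\) be the terminal law of some public policy. Then \(R^\nu\icx\tau\) for every public policy with terminal law \(\nu\) if and only if \(\nu=\Law(P_T)\) for a deterministic \(T\geq0\).
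\end{proposition}

\section{The Threshold Objective}\label{sec:threshold}

Now let \(F(p)=\1_{\{p\geq\bar P\}}\) with \(\bar P\in(p_0,1)\). A transparent sender stops on reaching \(\bar P\), so she never holds paths on both sides of it. To pool, she must keep sampling in cases she has already won. Moderate convexity does not repay that expense.

\begin{theorem}\label{thm:threshold}
Let \(c\) be a convex, differentiable delay cost with \(\gamma\coloneqq c'(0)>0\). If \(c'\) is Lipschitz with constant
\[
\beta\leq\kappa\bar P\gamma^{3/2},
\]
then \(V^{\mathrm{all}}_{F,c}=V^0_{F,c}\) for the threshold objective.
\end{theorem}

The theorem covers, for instance, \(c(t)=\gamma t+\beta t^2/2\) in the stated range. The curvature bound and report domination are both sufficient conditions. We do not claim that either is necessary, and we do not determine the optimal garbling when transparency fails.

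\appendix
\section{Proofs and Derivations}

\subsection{Proof of Lemma~\ref{lem:rost}}

The lemma is classical. We include a proof, modeled on \citet{CP}, because their construction is given for recurrent processes and \(P\) is transient.

\begin{proof}
First let \(\nu\) have finite support, and regard the mass of each atom as a quota. Use the seed to stop at date zero with probability \(\nu(\{p_0\})\). If this probability is one, take \(\underline p=\overline p=p_0\). Otherwise proceed in stages. In each stage, let \(\underline p<p_0<\overline p\) be the nearest atoms with unfilled quotas, and stop any surviving path that reaches one of them. The masses stopped there are continuous in time, since \(P_t\) is atomless for \(t>0\). End the stage at the first deterministic date at which one of the two quotas is filled.

At that date the survivors lie in \((\underline p,\overline p)\), and the unfilled part of \(\nu\) lies outside this interval. By optional sampling, the two have the same mass and first moment. So if any mass survives, unfilled atoms remain on both sides and the next stage is well defined. There are finitely many stages, and every remaining path stops during the last. No quota is exceeded, so the rule embeds \(\nu\). It satisfies \eqref{eq:rost} by construction.

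For general \(\nu\), collapse \(\nu\) to its conditional mean on each dyadic interval of length \(2^{-n}\). This gives finitely supported laws \(\nu_n\to\nu\) with mean \(p_0\), and corresponding \(\rho_n,\underline p_n,\overline p_n\). By Helly's theorem, along a subsequence the boundaries converge pointwise to monotone functions \(\underline p,\overline p\). Randomized stopping times with values in \([0,\infty]\) are sequentially compact \citep{BaxterChacon}: along a further subsequence, \((P,\rho_n)\) converges in law on \(C[0,\infty]\times[0,\infty]\) to \((P,\rho)\) for some transparent rule \(\rho\). Evaluation is continuous, so \(\Law(P_\rho)=\nu\). As \(P_\infty\in\{0,1\}\), this forces \(\rho<\infty\).

Finally, fix \(t\) and \(\varepsilon>0\). The sets of pairs \((\omega,r)\) given by
\[
\{\omega(t\wedge r)\notin[\underline p(t)-\varepsilon,\overline p(t)+\varepsilon]\}
\quad\text{and}\quad
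\{r>t,\ \underline p(t)+\varepsilon<\omega(r)<\overline p(t)-\varepsilon\}
\]
are open and are null for \((P,\rho_n)\) when \(n\) is large. They are therefore null for \((P,\rho)\). Letting \(\varepsilon\downarrow0\) gives \eqref{eq:rost}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:comp}}

We start with three identities. Let \(S\) be a stopping time for a full-speed posterior \(Q\). The measure \(\Pp(S>t,\,Q_t\in\mathrm dx)\dd t\) has a density \(q_S(t,x)\). For continuous \(\psi\) with compact support in \((0,1)\), It\^o's formula applied to \(y\mapsto\int|y-x|\psi(x)\dd x\) gives
\[
\int\psi(x)\big(\E|Q_{t\wedge S}-x|-|p_0-x|\big)\dd x=\E\int_0^{t\wedge S}\psi(Q_s)\eta(Q_s)^2\dd s.
\]
Use this at rational dates and extend by monotonicity and continuity. For almost every \(x\) and all \(t\in[0,\infty]\), we obtain
\begin{equation}\label{eq:occ}
\E|Q_{t\wedge S}-x|-|p_0-x|=\eta(x)^2\int_0^tq_S(s,x)\dd s.
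\end{equation}
It follows that, for every \(T\geq0\),
\begin{equation}\label{eq:tail}
\E(S-T)^+=\int_0^1\frac{\E|Q_S-x|-\E|Q_{T\wedge S}-x|}{\eta(x)^2}\dd x.
\end{equation}
Next, for a record \((Q,U)\) and \(t\in[0,\infty]\), the inequality \(U\leq\tau\) gives
\begin{equation}\label{eq:g}
\begin{gathered}
\E|Y_t-x|=\E|Q_{t\wedge U}-x|-g(t,x),\\
g(t,x)\coloneqq\E\big[(|Q_U-x|-|\hP_\tau-x|)\1_{\{\tau\leq t\}}\big].
\end{gathered}
\end{equation}
The function \(g(\cdot,x)\) is right-continuous. By Jensen's inequality conditional on \((\tau,\hP_\tau)\), it is nonnegative and nondecreasing. The same decomposition without absolute values shows that \(\E[Y_t]=p_0\).

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
(a) The function \(d(t,\cdot)\) is continuous. It vanishes at \(0\) and \(1\) because \(Y_t\) and \(P_{t\wedge\rho}\) have the same mean. On a component \((x_1,x_2)\) of \(D_t^+\), it is positive inside and zero at both ends. Its one-sided derivatives therefore satisfy
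\[
0\geq\partial_x^-d(t,x_2)-\partial_x^+d(t,x_1)=2\Pp(x_1<Y_t<x_2)-2\Pp(x_1<P_{t\wedge\rho}<x_2).
\]
Summing over components gives the first inequality. The same argument for \(-d\) gives the second.

(b) By \eqref{eq:occ} and \eqref{eq:g}, for almost every \(x\) and all \(t\),
\[
d(t,x)=\eta(x)^2\int_0^t(q_U-q_\rho)(s,x)\dd s-g(t,x).
\]
Let \(\Phi\) be nondecreasing and continuously differentiable. In the chain rule for the finite-variation function \(\Phi(d(\cdot,x))\), both the continuous part and the jumps of \(g\) contribute nonpositive terms. Also \(d(0,x)\leq0\). Hence
\[
\Phi(d(T,x))-\Phi(0)\leq\eta(x)^2\int_0^T\Phi'(d(t,x))\,(q_U-q_\rho)(t,x)\dd t.
\]
Take \(\Phi'(y)=1\wedge(ny)^+\) for the first choice of \(D_t\), and \(\Phi'(y)=1\wedge(ny+1)^+\) for the second. As \(n\to\infty\), dominated convergence gives
\[
d(T,x)^+\leq\eta(x)^2\int_0^T\1_{D_t}(x)\,(q_U-q_\rho)(t,x)\dd t.
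\]
Divide by \(\eta(x)^2\) and integrate over \(x\). Fubini's theorem applies because \(q_U+q_\rho\) has integral at most \(2T\) on \([0,T]\times(0,1)\).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:timing}}

\begin{proof}[Proof of part (i)]
Apply Lemma~\ref{lem:comp} to the record \((P,\tau)\) and the rule \(\rho=\rho^\nu\). If \(x\in D_t^-\), then
\[
\E|P_{t\wedge\rho}-x|>\E|Y_t-x|\geq|p_0-x|,
\]
so \(P_{t\wedge\rho}-x\) takes both signs. The first half of \eqref{eq:rost} now gives \(D_t^-\subseteq(\underline p(t),\overline p(t))\). The second half then gives
\[
\Pp(\rho\leq t,\,P_\rho\in D_t^-)=\nu(D_t^-)\geq\Pp(\tau\leq t,\,\hP_\tau\in D_t^-).
\]
Subtract this from the inequality \(\Pp(P_{t\wedge\rho}\in D_t^-)\leq\Pp(Y_t\in D_t^-)\) of Lemma~\ref{lem:comp}(a). The result is
\[
\Pp(\rho>t,\,P_t\in D_t^-)\leq\Pp(\tau>t,\,P_t\in D_t^-)\qquad\text{for every }t.
\]
The left side of Lemma~\ref{lem:comp}(b) is nonnegative, so the second choice of \(D_t\) yields
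\[
\int_0^T\Pp(\rho>t,\,P_t\notin D_t^-)\dd t\leq\int_0^T\Pp(\tau>t,\,P_t\notin D_t^-)\dd t.
\]
Integrating the former inequality and adding the latter gives \(\E[\rho\wedge T]\leq\E[\tau\wedge T]\). Letting \(T\to\infty\) shows that \(\rho\) is integrable.
\end{proof}

\begin{proof}[Proof of part (ii)]
Apply Lemma~\ref{lem:comp} to the given record and the rule \(R=R^\nu\), with barrier \(\mathcal B\). Suppose \((t,x)\in\mathcal B\). After date \(t\), the process \(P_{\cdot\wedge R}\) is absorbed if it reaches \(x\), so it cannot cross \(x\). Optional sampling and report domination give
\[
\E|P_{t\wedge R}-x|=\E|P_R-x|=\E|\hP_\tau-x|\geq\E|Y_t-x|.
\]
Thus \(x\notin D_t^+\). On \(\{R\leq t\}\) we have \((t,P_R)\in\mathcal B\), and therefore \(P_R\notin D_t^+\). On \(\{U>t\}\) we have \(Y_t=Q_t\). By Lemma~\ref{lem:comp}(a),
\[
\Pp(U>t,\,Q_t\in D_t^+)\leq\Pp(Y_t\in D_t^+)\leq\Pp(P_{t\wedge R}\in D_t^+)=\Pp(R>t,\,P_t\in D_t^+).
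\]
Lemma~\ref{lem:comp}(b), with \(D_t=D_t^+\), and continuity in \(x\) now show that \(d\leq0\) everywhere. Using \eqref{eq:g} and \(g(T,x)\leq g(\infty,x)\),
\[
\E|P_R-x|-\E|P_{T\wedge R}-x|\leq\E|\hP_\tau-x|-\E|Y_T-x|\leq\E|Q_U-x|-\E|Q_{T\wedge U}-x|.
\]
By \eqref{eq:tail}, \(\E(R-T)^+\leq\E(U-T)^+\leq\E(\tau-T)^+\).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:iff}}

\begin{proof}
If \(c\) is concave, Theorem~\ref{thm:timing}(i) matches any policy with a transparent rule that has the same expected terminal payoff and no greater expected cost. So the two values agree.

Suppose \(c\) is not concave. Then there are dates \(s_1<s_2<s_3\) and positive numbers \(\gamma_1,\gamma,\gamma_2\) with
\[
\frac{c(s_2)-c(s_1)}{s_2-s_1}<\gamma_1<\gamma<\gamma_2<\frac{c(s_3)-c(s_2)}{s_3-s_2}.
\]
Let \(t_1\) maximize \(c(t)-\gamma_1t\) on \([s_1,s_2]\), and let \(t_2\) minimize \(c(t)-\gamma_2t\) on \([s_2,s_3]\). Then \(t_1<s_2\leq t_2<s_3\). Hence, for some \(\Delta>0\) and all \(s\in[0,\Delta]\),
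\begin{equation}\label{eq:slopes}
c(t_1+s)-c(t_1)\leq\gamma_1s,\qquad c(t_2+s)-c(t_2)\geq\gamma_2s.
\end{equation}

For small \(h>0\), put \(a=p_0-h\), \(m=p_0+h\), and \(b=p_0+3h\). Let \(\zeta\) be the exit time from \((a,b)\), and set \(w(x)\coloneqq\E^x[\zeta]\) and \(y(x)\coloneqq|x-m|/(2h)\). We have \(w''=-2/\eta^2\) and \(w(a)=w(b)=0\). Therefore, as \(h\to0\), uniformly on \([a,b]\),
\[
w(m)\sim\frac{4h^2}{\eta(p_0)^2},\qquad w(x)=w(m)(1-y(x)^2)+o(h^2).
\]
The Markov property gives \(\E^x[\zeta^2]\leq2\|w\|_\infty w(x)=O(h^4)\). So \(\Pp^x(\zeta>\Delta)\) and \(\E^x(\zeta-\Delta)^+\) are also \(O(h^4)\). With \(K\coloneqq c(t_2+\Delta)+1\), define
\[
F(a)=F(b)=0,\qquad F(m)=-\gamma w(m),\qquad F=-K\ \text{ elsewhere}.
\]
We take \(h\) small enough that \(\gamma_2\|w\|_\infty\leq K\).

\begin{claim}\label{cl:go}
For small \(h\) there are \(\delta>0\) and \(t_1'\in(t_1,t_2)\) such that, at every point of
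\[
\mathcal C\coloneqq\big([0,t_2]\times((a,b)\setminus\{m\})\big)\cup\big([t_1,t_1']\times\{m\}\big),
\]
continuing for a further time \(\zeta\wedge\Delta\) pays at least \(\delta\) more than stopping.
\end{claim}

On the first part of \(\mathcal C\), the gain is at least \(K-K\Pp^x(\zeta>\Delta)-c(t_2+\Delta)=1-O(h^4)\). At \((t_1,m)\), by \eqref{eq:slopes}, it is at least \((\gamma-\gamma_1)w(m)-O(h^4)>0\). For fixed \(h\), the gain at \((t,m)\) is continuous in \(t\). This proves the claim.

Put \(y_0\coloneqq(\gamma_2-\gamma)/(4\gamma_2)\) and \(J_\pm\coloneqq\{m\pm2hy\colon y_0\leq y\leq2y_0\}\).

\begin{claim}\label{cl:pool}
For small \(h\) there is \(\delta>0\) such that, for all \(x\in J_-\cup J_+\) and all stopping times \(S\leq\zeta\),
\[
\E^x[F(P_S)-c(t_2+S)]\leq F(m)-c(t_2)-\delta.
\]
\end{claim}

By \eqref{eq:slopes}, \(c(t_2+S)-c(t_2)\geq\gamma_2S-\gamma_2(\zeta-\Delta)^+\). Also \(\E^x[S]=w(x)-\E^x[w(P_S)]\). On \([a,b]\), the function \(F+\gamma_2w\) lies below the concave function \((\gamma_2-\gamma)w(m)(1-y(\cdot))\). Writing \(y=y(x)\) and using Jensen's inequality,
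\begin{align*}
\E^x[F(P_S)-c(t_2+S)]+c(t_2)
&\leq(\gamma_2-\gamma)w(m)(1-y)-\gamma_2w(x)+O(h^4)\\
&=F(m)-w(m)\,y\,(\gamma_2-\gamma-\gamma_2y)+o(h^2).
\end{align*}
The claim follows because \(y(\gamma_2-\gamma-\gamma_2y)\geq y_0(\gamma_2-\gamma)/2\) on \(J_\pm\).

Now fix \(h\) and \(\delta\) for which both claims hold. Let \(E_\pm\) be the event that, during \([0,t_2]\), the process \(P\) stays in \((a,b)\), avoids \(m\) outside \([t_1,t_1']\), and ends in \(J_\pm\). Each event contains a uniform neighborhood of a continuous path from \(p_0\). By the support theorem for Brownian motion with drift, \(\pi\coloneqq\min_\pm\Pp(E_\pm)>0\).

Take any \(\F^P\)-stopping time \(\rho\) with finite expected cost. We construct a public policy that pays at least \(\delta\pi/2\) more. Since \(F\) is maximal at \(a\) and \(b\), we may assume \(\rho\leq\zeta\). If \(\Pp((\rho,P_\rho)\in\mathcal C)\geq\pi/2\), prolong the rule on that event and use Claim~\ref{cl:go}.

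Otherwise, note that \((\rho,P_\rho)\in\mathcal C\) on \(E_\pm\cap\{\rho\leq t_2\}\). So both events
\[
A_\pm\coloneqq\{\rho>t_2,\ P_{t_2}\in J_\pm\}
\]
have probability at least \(\pi/2\). Because \(P_{t_2}\) is atomless, we can shrink one of the intervals \(J_\pm\) until \(A\coloneqq A_-\cup A_+\) satisfies \(\E[P_{t_2}\mid A]=m\). Still \(\Pp(A)\geq\pi/2\). Let the sender be silent until she stops. On \(A\), she stops at \(t_2\) and announces only that \(A\) occurred. Off \(A\), she stops at \(\rho\) and announces \(P_\rho\). The terminal posterior is \(m\) on \(A\) and \(P_\rho\) off \(A\). By Claim~\ref{cl:pool} and the Markov property, she gains at least \(\delta\pi/2\).

Neither \(\delta\) nor \(\pi\) depends on \(\rho\). Hence \(V^{\mathrm{all}}_{F,c}\geq V^0_{F,c}+\delta\pi/2\).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:laws}}

\begin{proof}
Suppose \(\nu=\Law(P_T)\). Theorem~\ref{thm:timing}(ii), applied to transparent stopping at \(T\), gives \(R^\nu\icx T\). For any policy with terminal law \(\nu\), part (i) and \eqref{eq:tail} give \(\E[\tau]\geq\E[\rho^\nu]=T\). So \(T\icx\tau\) by Jensen's inequality.

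For any other \(\nu\), the time \(R=R^\nu\) is not constant. Choose \(T\) with \(\Pp(R<T)>0\) and \(\Pp(R>T)>0\), and choose \(x\in(0,1)\) in the support of \(\Pp(R>T,\,P_T\in\cdot)\). On \(\{R<T\}\), the law of \(P_T\) given \(\calF_R\) has full support, so \(\E|P_T-x|>\E|P_{T\wedge R}-x|\). By continuity there is an open interval \(J\ni x\), of length \(|J|\), with
\[
\E|P_T-y|\geq\E|P_{T\wedge R}-y|+|J|\qquad\text{for }y\in J.
\]
Let \(S\coloneqq R\wedge\inf\{t\geq T\colon P_t\notin J\}\). Then \(T\wedge R\leq S\leq R\) and \(\Pp(S>T)>0\). Between \(T\wedge R\) and \(S\), the process moves only within the closure of \(J\). Thus \(\E|P_S-y|-\E|P_{T\wedge R}-y|\) is zero for \(y\notin J\) and at most \(|J|\) for \(y\in J\). It follows that \(P_S\cx P_T\).

Laws in convex order admit a martingale coupling \citep{Strassen}. So the sender can generate from \((P_T,\xi)\) a pair \((S',M)\) that has the law of \((S,P_S)\) and satisfies \(\E[P_T\mid S',M]=M\). Let her be silent before \(T\), announce \((S',M)\) at \(T\), and then disclose the increments \(X_{T+u}-X_T\). Given the state, these increments are independent of \(\calF_T\). Conditional on the announcement, \(\hP_{T+u}\) therefore follows the diffusion \eqref{eq:sde} started at \(M\). Let her stop at
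\[
\tau\coloneqq T+\inf\{u\geq0\colon(S'+u,\hP_{T+u})\in\mathcal B\},
\]
where \(\mathcal B\) is the barrier of \(R\). By the strong Markov property at \(S\), the pair \((\tau-T,\hP_\tau)\) has the law of \((R-S,P_R)\). So the terminal law is \(\nu\), and \(\E(\tau-T)^+=\E[R-S]<\E(R-T)^+\).
\end{proof}

\subsection{Proof of Example~\ref{ex}}

\begin{proof}
Use the record \((P,\tau)\), and let \(m\coloneqq\E[P_1\mid A]\). As \(\varepsilon\to0\), we have \(\Pp(A)\to1/2\) and \(m\to2/3\). For \(t\geq1\), \(Y_t=\E[\hP_\tau\mid\calF_t]\cx\hP_\tau\). For \(t<1\), \(Y_t=P_{t\wedge\zeta}\cx P_{1\wedge\zeta}\). It remains to show that
\[
\E(P_{1\wedge\zeta}-x)^+\leq\E(\hP_\tau-x)^+\qquad\text{for all }x.
\]
The two sides agree outside \((\varepsilon,1-\varepsilon)\). The left side is convex, and the right side is affine on \([\varepsilon,m]\) and on \([m,1-\varepsilon]\). So it suffices to check \(x=m\). There the right side tends to \(\frac13\Pp(P_1<1/2,\,\mu=\mu_h)=\frac1{18}\), while the left side tends to
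\[
\E(P_1-\tfrac23)^+<\tfrac23\,\E(P_1-\tfrac12)^+=\tfrac1{18}.
\]
Hence the policy is report-dominated for small \(\varepsilon\).

For these parameters, the proof of UW's Example~4.3 provides \(\bar P\in(1/2,2/3)\) with \(q\coloneqq\Pp(\max_{t\leq1}P_t\geq\bar P)<1/2\). A clock-dominated policy has \(\hP_\tau=Q_{C_\tau}\) with \(C_\tau\leq\tau\), so \(\Pp(\tau\leq1,\,\hP_\tau\geq\bar P)\leq q\). For our policy and small \(\varepsilon\), this probability is at least \(\Pp(A)>q\).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:threshold}}

\begin{proof}
Write \(b=\bar P\), let \(H\) be the hitting time of \(b\), and put \(\mathsf m(\mathrm dy)\coloneqq2\eta(y)^{-2}\dd y\). Define \(a\in(0,b)\) by
\begin{equation}\label{eq:a}
\gamma\int_a^b(b-y)\,\mathsf m(\mathrm dy)=1.
\end{equation}
Such an \(a\) exists because the integral diverges as \(a\downarrow0\). Let \(\zeta\) be the exit time from \((a,b)\), and set \(w(x)\coloneqq\E^x[\zeta]\). For \(x\leq b\), the transparent continuation value is
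\[
V(t,x)\coloneqq\sup_{\rho\leq H,\ \E^x[\rho]<\infty}\E^x\big[\1_{\{\rho=H\}}-c(t+\rho)+c(t)\big]\in[0,1].
\]

\begin{claim}\label{cl:exit}
For \(x\in[a,b]\), \(w(x)\leq(b-x)/(\eta(b)\sqrt\gamma)\).
\end{claim}

The Green function of the interval gives
\[
w(x)=\int_a^b\frac{(x\wedge y-a)(b-x\vee y)}{b-a}\,\mathsf m(\mathrm dy)\leq(b-x)I,
\qquad I\coloneqq\int_a^b\frac{y-a}{b-a}\,\mathsf m(\mathrm dy).
\]
Let \(L\coloneqq\log\frac{b(1-a)}{a(1-b)}\), \(\phi_+\coloneqq\int_0^L(e^s-1)\dd s\), and \(\phi_-\coloneqq\int_0^L(1-e^{-s})\dd s\). Changing variables to log odds,
\begin{align*}
\frac{\kappa^2}2\int_a^b(b-y)\,\mathsf m(\mathrm dy)&=(1-b)\phi_++b\phi_-,\\
\frac{\kappa^2}2\int_a^b(y-a)\,\mathsf m(\mathrm dy)&=(1-a)\phi_-+a\phi_+.
\end{align*}
By the Cauchy--Schwarz inequality,
\begin{align*}
\phi_-^2&\leq\phi_+\int_0^Le^{-s}(1-e^{-s})\dd s=\tfrac12\phi_+(1-e^{-L})^2,\\
\phi_+^2&\leq\phi_-\int_0^Le^{s}(e^{s}-1)\dd s=\tfrac12\phi_-(e^{L}-1)^2.
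\end{align*}
Since \(b-a=b(1-a)(1-e^{-L})=a(1-b)(e^L-1)\), concavity of the square root and \eqref{eq:a} yield
\[
\frac{\kappa^2}2b(1-b)I=\frac{(1-b)\phi_-}{1-e^{-L}}+\frac{b\phi_+}{e^L-1}
\leq\sqrt{\frac{(1-b)\phi_++b\phi_-}2}=\frac{\kappa}{2\sqrt\gamma}.
\]
This is the claimed bound.

\begin{claim}\label{cl:V}
The function \(V\) is continuous, and it is convex and nondecreasing in \(x\). For \(t<t'\),
\begin{equation}\label{eq:lip}
0\leq V(t,x)-V(t',x)\leq\frac{\gamma}{1-b}(t'-t)(b-x).
\end{equation}
\end{claim}

The function \(v(x)\coloneqq\gamma\int_a^b(x-y)^+\mathsf m(\mathrm dy)\) is nonnegative, has a Lipschitz derivative, and satisfies \(v(b)=1\) and \(\frac12\eta^2v''\leq\gamma\leq c'\). It\^o's formula gives \(V(t,x)\leq v(x)\). So \(V=0\) for \(x\leq a\), and for \(x\in[a,b]\) the supremum may be restricted to \(\rho\leq\zeta\). Moving the starting date from \(t\) to \(t'\) raises the cost of such a rule by an amount between \(0\) and \(\beta(t'-t)\rho\). Claim~\ref{cl:exit} and \(\beta\leq\kappa b\gamma^{3/2}\) now give \eqref{eq:lip}.

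Let \(0<x_1<x<x_2\leq b\), and let \(S\) be the exit time from \((x_1,x_2)\). A rule wins nothing if it stops before \(S\). Therefore
\[
V(t,x)\leq\E^x[V(t+S,P_S)]\leq\E^x[V(t,P_S)],
\]
which is convexity. A nonnegative convex function that vanishes on \((0,a]\) is nondecreasing. Finally, using the rule \(\zeta\) and the bound \(\E^x[\zeta^2]\leq2\|w\|_\infty w(x)\), we get \(V(t,x)\to1=V(t,b)\) as \(x\uparrow b\). Together with convexity and \eqref{eq:lip}, this proves continuity.

\begin{claim}
No public policy pays more than \(V(0,p_0)\).
\end{claim}

Fix \(\varepsilon\in(0,b-a)\), and extend the chord of \(V(t,\cdot)\) over \([b-\varepsilon,b]\) to an affine function:
\[
\lambda(t)\coloneqq\frac{1-V(t,b-\varepsilon)}\varepsilon\in[0,1/\varepsilon],
\qquad
\ell(t,x)\coloneqq1+\lambda(t)(x-b).
\]
By \eqref{eq:lip}, \(\lambda\) is Lipschitz with \(0\leq\lambda'\leq\gamma/(1-b)\) almost everywhere. The drift of \(\ell(t,P_t)-c(t)\) is thus \(\lambda'(t)(P_t-b)-c'(t)\leq0\), so this process is an \(\F\)-supermartingale. The value function of an optimal stopping problem is superharmonic \citep[Chapter~I]{PS}, and \(P\) is strong Markov in \(\F\). So \(V(t,P_t)-c(t)\) is an \(\F\)-supermartingale from any stopping time at which \(P<b\) until the next visit to \(b\).

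Let \(Z_t\) equal \(V(t,P_t)\) until \(P\) reaches \(b\), then \(\ell(t,P_t)\) until \(P\) returns to \(b-\varepsilon\), then \(V(t,P_t)\) again, and so on. The two functions agree at both switching levels, and only finitely many switches occur in bounded time. Hence \(Z\) is continuous, \(0\leq Z\leq1+1/\varepsilon\), and \(Z_t-c(t)\) is a supermartingale. For any public policy, optional sampling at \(\tau\wedge n\) and passage to the limit give
\[
\E[Z_\tau-c(\tau)]\leq V(0,p_0).
\]

By Claim~\ref{cl:V}, \(V(t,x)\geq\ell(t,x)\) for \(x\leq b-\varepsilon\), and \(V(t,x)\geq1-\varepsilon\lambda(t)\) for \(x\in[b-\varepsilon,b]\). So \(\ell(t,P_t)\leq Z_t+\varepsilon\lambda(t)\) at all times. With \(A\coloneqq\{\hP_\tau\geq b\}\), equation \eqref{eq:bayes} gives
\[
\Pp(A)\leq\E[\ell(\tau,\hP_\tau)\1_A]=\E[\ell(\tau,P_\tau)\1_A]\leq\E[Z_\tau]+\E[1-V(\tau,b-\varepsilon)].
\]
The last term vanishes as \(\varepsilon\downarrow0\), by bounded convergence. We conclude that \(\Pp(A)-\E[c(\tau)]\leq V(0,p_0)\leq V^0_{F,c}\).
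\end{proof}

\end{document}
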